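\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{\textbf{Bilocal theory and nonlinear gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To find out whether short-ranged non-locality can account for classical gravity beyond its first perturbative orders, we study a bilocal scalar field whose action contains no metric and no derivatives. The coincidence limit of the field defines a metric. We prove that, to leading order in the range $1/\alpha$, this metric obeys the full nonlinear vacuum Einstein equations. In four dimensions the corrections are $O(\alpha^{-4})$. Conversely, every globally hyperbolic Einstein spacetime with a noncompact Cauchy surface is the leading term of a solution to all orders in $1/\alpha^2$, and the expansion has no degrees of freedom other than those of gravity. No weak-field approximation is made. The series in $1/\alpha^2$ are formal in general, and they terminate for plane waves of arbitrary amplitude.\\

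\textbf{Keywords}: Bilocal field, non-locality, Einstein equations, unimodular gravity, world function.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantum mechanics and general relativity together limit how well a point can be localized. A probe sharp enough to separate two very close points carries enough energy to hide both behind a horizon \cite{Mag,DFR}. If nature is non-local at such distances, one may try to reverse the argument and obtain gravity from non-locality.

Diaz, Das and Walton tested this idea on a classical scalar field that depends on two points and decays over a distance $1/\alpha$ \cite{DDW1}. They matched massless solutions of a free model with gravitational waves in the transverse-traceless gauge. In a sequel they added a quadratic vertex, and recovered the second order correction to a monochromatic wave from a subset of the bilocal solutions \cite{DDW2}. Both papers conjecture that a bilocal scalar can describe full gravity. Neither gives the interaction, or the identification of the metric, beyond second order.

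In this article we construct a bilocal scalar model that yields the nonlinear theory. It consists of a field equation and a constraint, (\ref{eom}) and (\ref{con}). We keep the kernel product proposed as an interaction in \cite{DDW1}, but we drop the oscillator kinetic term, so that no metric is put in by hand. The metric is read off from the field by the single formula (\ref{metric}). Our main result is a correspondence in both directions. Every short-ranged solution is determined by its metric, which at leading order in $1/\alpha^2$ solves Einstein's equations (\ref{leading}). Every globally hyperbolic Einstein spacetime with a noncompact Cauchy surface, such as the exterior of a Kerr black hole, arises from a solution to all orders in $1/\alpha^2$. The precise statement is at the end of subsection \ref{higher}. The expansion parameter is the range of the non-locality, and each order is exact in the strength of the gravitational field.

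Bilocal fields go back to Yukawa \cite{Yu}. Apart from \cite{DDW1,DDW2}, the work closest to ours concerns other non-local variables. Sasakura studied rank-three tensor models with Gaussian solutions. He postulated a dictionary based on a Gaussian of the geodesic distance, and found numerically that the linear fluctuations are geometric, with a curvature-squared action \cite{Sas}. Chen, Sasakura and Sato matched the canonical tensor model, through fourth order in derivatives, to a Hamilton--Jacobi equation for gravity and a scalar \cite{CSS}. Finster and Krpoun have recently shown, for the causal action principle with a short-range Lagrangian, that the Einstein tensor equals a tensor of second order in the range, which they define to be the energy-momentum tensor \cite{FK}. To our knowledge, these works do not show that an arbitrary Einstein spacetime comes from a solution, and do not control all orders in the range.

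Several of our ingredients are borrowed. Recovering a metric from a two-point function is an idea of Synge \cite{Synge}, used for correlators in \cite{SAK}. Without its multiplier, our field equation is the fixed point condition of the Migdal--Kadanoff recursion \cite{Mig,Kad} for a two-dimensional sigma model. Friedan's result that the one-loop beta function of such models is the Ricci tensor \cite{Fri} suggested that it should contain gravity. The Gaussian vacuum is an extremizer of Young's inequality \cite{Bec}.

The plan is the following. Section \ref{EG} collects the facts about gravity that we use. Section \ref{model} introduces the model, its short-ranged solutions and its gravitational waves. In section \ref{GB} we reduce the model to local equations for the metric, solve them at first order in \ref{first} and at all orders in \ref{higher}, and give exact solutions in \ref{plane}. Subsection \ref{phys} interprets the mechanism, and section \ref{concl} says what remains open.

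\section{Einstein gravity}
\label{EG}

Let $M$ be a connected manifold of dimension $d\geq3$ with a fixed volume element $dx$. In coordinates where $dx$ is the Lebesgue measure, we associate with any metric the scalar $\theta=-\frac12\log|\det g|$, so that $dx=e^{\theta}\,d{\rm vol}_g$. The vacuum Einstein equations in unimodular form \cite{HT} are
\begin{equation}\label{einstein}
R_{\mu\nu}=\Lambda g_{\mu\nu},\qquad \theta=0 .
\end{equation}
We may let $\Lambda$ be a function, since the contracted Bianchi identity makes it constant. For $d=4$ it is the cosmological constant. The condition $\theta=0$ is locally a choice of coordinates, and any given Einstein metric satisfies it globally if we take $dx$ to be its volume element.

Around a solution of (\ref{einstein}), define the linearized operator
\begin{equation}
E(h)=\frac{d}{ds}\Big({\rm Ric}[g+sh]-\Lambda(g+sh)\Big)\Big|_{s=0}.
\end{equation}
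We will use the following theorem of Hintz \cite[Theorem 3.4 and Remark 1.2]{Hin}, written here in trace-reversed form. \emph{If $(M,g)$ is a smooth globally hyperbolic Einstein spacetime with a noncompact Cauchy surface, and $S$ is a smooth symmetric tensor with}
\begin{equation}\label{bianchi}
\nabla^\nu\big(S_{\mu\nu}-\tfrac12 g_{\mu\nu}\tr S\big)=0,
\end{equation}
\emph{then $E(h)=S$ has a smooth solution.} The trace of $h$ can also be prescribed. Indeed, adding the pure gauge term $\nabla_\mu\nabla_\nu\varphi$ leaves $E(h)$ unchanged and shifts $\tr h$ by $\Box\varphi$, and the wave equation on $M$ is solvable for any smooth source.

We also need the world function $\sigma(x,y)$, half the squared geodesic interval between nearby points \cite{Synge,PPV}. The covariant centre of mass and relative coordinates are the geodesic midpoint $m$ and the vector $r$ at $m$ given by
\begin{equation*}
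x=\exp_m(r/2),\qquad y=\exp_m(-r/2),\qquad \sigma=\tfrac12g_{\mu\nu}r^\mu r^\nu .
\end{equation*}
As a function of $z$, the sum $2\sigma(x,z)+2\sigma(z,y)$ is stationary at $z=m$, where
\begin{equation}\label{mid}
2\sigma(x,m)+2\sigma(m,y)=\sigma(x,y).
\end{equation}
If $x=\exp_z w$, the Hessian of $\sigma(x,z)$ in $z$ is $g_{\mu\nu}-\frac13R_{\mu\rho\nu\tau}w^\rho w^\tau+O(w^3)$. Taking $w=\pm r/2$, the Hessian of the sum at $m$ is
\begin{equation*}
H_{\mu\nu}=4\Big(g_{\mu\nu}-\frac1{12}R_{\mu\rho\nu\tau}r^\rho r^\tau\Big)+O(r^4),
\end{equation*}
and therefore
\begin{equation}\label{D}
D(x,y)\equiv-\frac12\log\det\Big(\frac14H^\mu{}_\nu\Big)=\frac1{24}R_{\mu\nu}r^\mu r^\nu+O(r^4).
\end{equation}

\section{Bilocal field model}
\label{model}

The field is a symmetric scalar $\Phi(x,y)=\Phi(y,x)$ on $M\times M$. Powers and logarithms are pointwise, and the kernel product is
\begin{equation*}
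(F*G)(x,y)=\int F(x,z)G(z,y)\,dz .
\end{equation*}
We introduce a Lagrange multiplier $\lambda(x)$, write $\bar\lambda=\frac12(\lambda(x)+\lambda(y))$, and take the action
\begin{equation}\label{action}
I=\iint\Big[\frac13\Phi^3-\frac{\kappa_B}{6}\,\Phi^2\,(\Phi^2*\Phi^2)+\bar\lambda\,U\Big]dx\,dy,\qquad
U=\frac13\Phi^3\Big(\log\Phi+\frac d6\Big).
\end{equation}
It is invariant under all diffeomorphisms that preserve $dx$. Varying $\Phi$ and $\lambda$ gives
\begin{gather}
\kappa_B\,\Phi^2*\Phi^2=N\Phi,\qquad N\equiv1+\bar\lambda\Big(\log\Phi+\frac{d+2}{6}\Big),\label{eom}\\
\int\Phi^3\Big(\log\Phi+\frac d6\Big)dy=0 .\label{con}
\end{gather}
The only coupling is $\kappa_B$. We trade it for a mass $\alpha$, or for a squared length $\eps$, through
\begin{equation*}
\kappa_B=\Big(\frac{2\alpha^2}{\pi}\Big)^{d/2},\qquad \eps=\frac1{\alpha^2}.
\end{equation*}

On $\mathbb R^d$ put $X=(x+y)/2$ and $r=x-y$. For a constant metric $\eta$ with $|\det\eta|=1$,
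\begin{equation}\label{vac}
\Phi_0=e^{-\alpha^2r^2/2},\qquad\lambda=0
\end{equation}
is a solution. To see this, note that
\begin{equation}\label{gauss}
\Phi_0^2(x,z)\Phi_0^2(z,y)=\Phi_0(x,y)\,e^{-2\alpha^2(z-X)^2},
\end{equation}
and that the mean of $\alpha^2r^2/2$ in the weight $\Phi_0^3$ is $d/6$. When $\eta$ is Lorentzian we follow \cite{DDW1} and integrate over Euclidean relative coordinates.

\subsection{Short-ranged solutions}
\label{short}

We now define the class of fields we work with. Functions of two points are understood as Taylor series in their separation, with smooth coefficients on $M$. In other words, they are towers of local fields. A field is \emph{short-ranged} if it is a formal series
\begin{equation}\label{class}
\Phi=e^{-W/\eps},\qquad W=\sum_{k\geq0}\eps^kW_k,\qquad
\lambda=-\frac{\eps}{12}\Lambda,\qquad\Lambda=\sum_{k\geq0}\eps^k\Lambda_k(x),
\end{equation}
where the $W_k$ are symmetric, $W_0(x,x)=0$, and the tensor $g_0=-\partial_x\partial_yW_0|_{y=x}$ is nondegenerate. Nothing else is assumed about the $W_k$. A term of order $\eps^0$ in $\lambda$ would give $N$ a pole in $\eps$, which the left side of (\ref{eom}) does not have.

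Integrals are evaluated by Laplace's expansion. If $F$ has a nondegenerate critical point $z_c$ with Hessian $F''$, and $F_3$ is $F$ minus its second order Taylor polynomial there, then
\begin{equation}\label{laplace}
\int e^{-F/\eps}a\,dz=\frac{(2\pi\eps)^{d/2}e^{-F(z_c)/\eps}}{|\det F''|^{1/2}}
\Big[e^{\frac\eps2(F''^{-1})^{\mu\nu}\partial_\mu\partial_\nu}\big(a\,e^{-F_3/\eps}\big)\Big]_{z_c}.
\end{equation}
The bracket is a power series in $\eps$ that starts with $a(z_c)$ and has finitely many terms at each order. The phases in (\ref{eom}) and (\ref{con}) have Hessians $4g_0$ and $3g_0$ at coincidence, so the formula applies to both. Each side of (\ref{eom}) is then an exponential times a power series, and the equation means that the exponents and all the coefficients agree.

For Riemannian $g_0$, (\ref{laplace}) is the usual asymptotic expansion of a convergent integral. For Lorentzian $g_0$, its Gaussian moments are those of Euclidean relative coordinates. In any signature it is also, for imaginary $\eps$ and up to a constant phase, the stationary phase expansion of an integral with compactly supported amplitude \cite[section 7.7]{Hor}. That expansion is unique and uniform in parameters. Hence (\ref{laplace}) is independent of coordinates, commutes with differentiation in parameters, can be iterated in any order, and remains valid when $F$ is itself a series in $\eps$.

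Given a metric, any symmetric function has an expansion in even degrees,
\begin{equation}\label{tower}
f(x,y)=f^{[0]}(m)+f^{[2]}_{\mu\nu}(m)r^\mu r^\nu+f^{[4]}_{\mu\nu\rho\tau}(m)r^\mu r^\nu r^\rho r^\tau+\cdots .
\end{equation}
The operator that governs the model is
\begin{equation*}
(Lf)(x,y)=2f(x,m)+2f(m,y)-f(x,y).
\end{equation*}
The pairs $(x,m)$ and $(m,y)$ have midpoints $\exp_m(\pm r/4)$, and their relative vectors are the parallel transports of $r/2$. Taylor expanding along the geodesic gives
\begin{equation}\label{L}
Lf=\sum_{j\ {\rm even}}\Big[2^{2-j}\cosh\Big(\frac14r\cdot\nabla\Big)-1\Big]f^{[j]}(r,\dots,r),
\end{equation}
where the covariant derivatives act on the tensors $f^{[j]}$. So $L$ is triangular in the degree. Its diagonal entries $2^{2-j}-1$ vanish only for $j=2$.

As a first consequence, \emph{the exponent $W_0$ of any short-ranged solution is the world function $\sigma$ of $g_0$.} Equality of exponents in (\ref{eom}) says that $W_0(x,y)$ is the stationary value of $2W_0(x,z)+2W_0(z,y)$. The difference $\delta=W_0-\sigma$ is symmetric and has no terms of degree $0$ or $2$. Suppose that its lowest degree is $j\geq4$. The stationary point then lies within $O(r^{j-1})$ of $m$, and by (\ref{mid}) the stationary value is
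\begin{equation*}
\sigma(x,y)+2\delta(x,m)+2\delta(m,y)+O(r^{2j-2}).
\end{equation*}
Thus $L\delta=O(r^{2j-2})$. Since $2j-2>j$, we get $(2^{2-j}-1)\delta^{[j]}=0$, a contradiction.

We define the metric of the field, including all its corrections, by
\begin{equation}\label{metric}
g_{\mu\nu}(x)=\frac1{\alpha^2}\,\frac{\partial^2\log\Phi(x,y)}{\partial x^\mu\,\partial y^\nu}\bigg|_{y=x},\qquad g=g_0+\eps g_1+\cdots .
\end{equation}
From now on $\sigma$, $m$, $r$, $\theta$ and $\nabla$ refer to $g$. By the result just proved, every solution has the form
\begin{equation}\label{form}
\Phi=e^{-\sigma/\eps+f},\qquad f=f_0+\eps f_1+\cdots .
\end{equation}
Since $\partial_x\partial_y\sigma=-g$ at coincidence, (\ref{metric}) is equivalent to $\partial_x\partial_yf|_{y=x}=0$. In the variables (\ref{tower}) this reads
\begin{equation}\label{norm}
f^{[2]}_{\mu\nu}=\frac18\nabla_\mu\nabla_\nu f^{[0]}.
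\end{equation}

\subsection{Massless solutions}
\label{massless}

The linear waves of the model can be found at finite $\alpha$, with convergent integrals. Let $h_{\mu\nu}=B_{\mu\nu}e^{iPx}$, with $P^2=0$, $P^\mu B_{\mu\nu}=0$ and $\tr B=0$. Take $\lambda=0$ and $\Phi=\Phi_0(1+\psi)$, where
\begin{equation}\label{wave}
\psi=-\frac{\alpha^2}{2}r^\mu r^\nu\int_0^1h_{\mu\nu}(y+sr)\,ds
=-\frac{\alpha^2}{2}B_{\mu\nu}r^\mu r^\nu e^{iPX}\,\frac{\sin(Pr/2)}{Pr/2}.
\end{equation}
By (\ref{gauss}), the linearization of (\ref{eom}) is
\begin{equation*}
\psi(x,y)=2\big\langle\psi(x,z)+\psi(z,y)\big\rangle,
\end{equation*}
where the average over $z$ has weight $e^{-2\alpha^2(z-X)^2}$.

As a function of $z$, $\psi(x,z)$ is $B(z-x,z-x)$ times an entire function of $Pz$ of exponential type. The conditions on $B$ and $P$ give $\Box_z\psi=0$. In Euclidean relative coordinates $\psi$ is therefore harmonic, and its average equals its value at $z=X$. Splitting the integral in (\ref{wave}) at $s=1/2$ shows that $2\psi(x,X)+2\psi(X,y)=\psi(x,y)$, as required. The linearized constraint is a radial average of $\psi(x,y)$ about $y=x$, where $\psi$ vanishes, so it holds too. Formula (\ref{metric}) gives $g=\eta+h$.

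These waves decay as Gaussians in every Euclidean relative direction. This is not so for the waves of \cite{DDW1}, which obey $(-\Box_r+\alpha^4r^2)\Phi=2\alpha^2\Phi$. In four Euclidean dimensions the oscillator has eigenvalues $(2n+4)\alpha^2$ with $n\geq0$, and an expansion in Hermite functions shows that this equation has no nonzero tempered solution. The model of \cite{DDW2} has $8\alpha^2$ in place of $2\alpha^2$ and is free of this difficulty.

\section{Gravity from a bilocal scalar field}
\label{GB}

We first show that every member of the tower (\ref{tower}) is fixed by $g$ and $\Lambda$. Let $g$ and $\Lambda$ be arbitrary and, for the moment, independent of $\eps$. For a field of the form (\ref{form}), define the residual of (\ref{eom}) by
\begin{equation}\label{rho}
\kappa_B\,\Phi^2*\Phi^2=e^{\rho}N\Phi .
\end{equation}
The phase of the product is $2\sigma(x,z)+2\sigma(z,y)$, with critical point $m$. The prefactor in (\ref{laplace}), multiplied by $\kappa_B$, is $e^{-\sigma/\eps+\theta(m)+D}$. Also $N=1+\bar\Lambda\sigma/12+O(\eps)$, where $\bar\Lambda=\frac12(\Lambda(x)+\Lambda(y))$. Hence
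\begin{equation}\label{res}
\rho=Lf+\theta(m)+D-\log\Big(1+\frac{\bar\Lambda\sigma}{12}\Big)+\eps\,Q[f],
\end{equation}
where the coefficient of $\eps^k$ in $\eps Q[f]$ involves only $f_0,\dots,f_{k-1}$.

There is exactly one $f$ that obeys (\ref{norm}) and
\begin{equation}\label{nonres}
\rho^{[j]}=0\qquad\text{for all }j\neq2 .
\end{equation}
Indeed, suppose that $f_0,\dots,f_{k-1}$ are known. At order $\eps^k$, the equation of degree $0$ gives $3f_k^{[0]}$ in terms of known quantities. Next, (\ref{norm}) gives $f_k^{[2]}$. The equations of degree $j=4,6,\dots$ then give $(2^{2-j}-1)f_k^{[j]}$ in turn, by (\ref{L}). No differential equation has to be solved. In particular
\begin{equation}\label{f00}
f_0^{[0]}=-\theta/3 .
\end{equation}

For this $f$, what is left of (\ref{eom}) and (\ref{con}) is a symmetric tensor $\cG$ and a scalar $\cC$, defined by
\begin{equation}\label{GC}
\rho=\frac1{24}\,\cG_{\mu\nu}(m)\,r^\mu r^\nu,\qquad
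\int U\,dy=-\frac19\Big(\frac{2\pi\eps}{3}\Big)^{d/2}\cC .
\end{equation}
Their leading terms are easy to compute. By (\ref{L}), the part of $Lf$ of degree two is $\frac18\nabla_\mu\nabla_\nu f^{[0]}r^\mu r^\nu$. We combine this with (\ref{D}), (\ref{res}) and (\ref{f00}). In the constraint, to leading order, the weight $\Phi^3$ has total mass $(2\pi\eps/3)^{d/2}e^{3f_0^{[0]}+\theta}$, and the mean of $\log\Phi$ is $f_0^{[0]}-d/6$. We obtain
\begin{align}
\cG_{\mu\nu}&=R_{\mu\nu}-\nabla_\mu\nabla_\nu\theta-\Lambda g_{\mu\nu}+\sum_{k\geq1}\eps^k\,\cG_{k,\mu\nu},\label{G}\\
\cC&=\theta+\sum_{k\geq1}\eps^k\,\cC_k .\label{C}
\end{align}

The form of the corrections follows from the construction. It can be carried out in normal coordinates, where the Taylor coefficients of $g$ are universal polynomials in the curvature and its derivatives. Every step is polynomial, because exponentials of $f_0^{[0]}$ either disappear in the logarithm or combine into $e^{3f_0^{[0]}+\theta}=1$. So $\cG_k$ and $\cC_k$ are universal linear combinations of contracted products of the Riemann tensor, $\theta$, $\Lambda$ and their covariant derivatives. Assign dimension $1$ to $\nabla$, dimension $2$ to the curvature and to $\Lambda$, and dimension $0$ to $\theta$. Since $\eps$ is a squared length, $\cG_k$ has dimension $2k+2$ and $\cC_k$ has dimension $2k$.

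If $g$ and $\Lambda$ are series in $\eps$, we substitute them in these formulas and re-expand. The function $f$ is still unique. At the lowest order where two candidates differ, their difference would obey the homogeneous triangular system for the metric $g_0$, and so it vanishes. Together with subsection \ref{short}, this proves the following. \emph{The map $(\Phi,\lambda)\mapsto(g,\Lambda)$ is a bijection between the short-ranged solutions of (\ref{eom}), (\ref{con}) and the formal solutions of}
\begin{equation}\label{reduced}
\cG_{\mu\nu}=0,\qquad\cC=0 .
\end{equation}
The trace of the first equation gives $\Lambda$ recursively in terms of $g$. Hence the metric alone determines the solution.

\subsection{First order}
\label{first}

At order $\eps^0$ the constraint says that $\theta$ vanishes. The tensor equation then gives
\begin{equation}\label{leading}
{\rm Ric}[g_0]=\Lambda_0\,g_0,\qquad|\det g_0|=1 .
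\end{equation}
These are the full Einstein equations (\ref{einstein}), and $\Lambda_0$ is a constant of integration.

At this order the bilocal field is explicit. For a solution of (\ref{leading}), let
\begin{equation*}
q=D-\log(1+\Lambda_0\sigma/12),
\end{equation*}
which is $O(r^4)$ by (\ref{D}). Let the points $p_{n,0},\dots,p_{n,2^n}$ divide the geodesic from $x$ to $y$ into $2^n$ equal affine intervals. Then
\begin{equation}\label{dyadic}
f_0(x,y)=\sum_{n\geq0}2^n\sum_{i=1}^{2^n}q(p_{n,i-1},p_{n,i}).
\end{equation}
Each value of $q$ here is $2^{-4n}$ times a smooth function of $(x,y)$ with locally uniform bounds. The $n$th term is thus $O(4^{-n})$, and the series converges with all its derivatives near the diagonal. Its sum is $O(r^4)$ and obeys $f_0=q+2f_0(x,m)+2f_0(m,y)$. This is $Lf_0+q=0$, so by uniqueness the sum is the leading term of $f$.

We can also prove a converse to subsection \ref{massless}. Linearize (\ref{reduced}) about flat space, for perturbations proportional to $e^{iPx}$ with $P\neq0$. A linear term of $\cG_k$ or $\cC_k$ contains $\theta$, or $\Lambda$, or a contraction of $\partial\cdots\partial R_{\mu\nu\rho\tau}$ with at most two free indices. By the Bianchi identity, the last is a derivative of the Ricci tensor. At order $\eps^0$ we have $\theta=0$ and $R_{\mu\nu}=\Lambda\eta_{\mu\nu}$, which forces $\Lambda=0$ because $P\neq0$. If $R_{\mu\nu}$, $\theta$ and $\Lambda$ vanish below order $\eps^n$, the corrections do not contribute at order $\eps^n$, and the same argument applies again. So, to all orders, the linearized model is equivalent to $R_{\mu\nu}=0$ and $\tr h=0$. Modulo gauge, its only modes in $d=4$ are the two polarizations (\ref{wave}).

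\subsection{Second and higher orders}
\label{higher}

It is not automatic that a solution of (\ref{leading}) can be continued. The linearized Einstein equations accept only sources that obey (\ref{bianchi}), and we do not know the corrections $\cG_k$ explicitly. We now show that the symmetry of the action gives the required identity at every order. It plays the role that the Curci--Paffuti relation \cite{CP} has for sigma models.

\subsubsection{The bilocal Bianchi identity}

For any field of the form (\ref{form}), consider the local scalar
\begin{equation*}
J(x)=\int\Big[\frac13\Phi^3+\bar\lambda U-\frac{\kappa_B}{4}\Phi^2(\Phi^2*\Phi^2)\Big]dy .
\end{equation*}
The last term is a double integral of $\Phi^2(x,y)\Phi^2(x,z)\Phi^2(z,y)$. When we differentiate in $x$, the first two factors contribute equally, by the symmetry $y\leftrightarrow z$. Using (\ref{rho}), we find
\begin{equation}\label{noether}
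\partial_\mu J=\int\Phi^3N\,(1-e^\rho)\,\partial_\mu\log\Phi\;dy+\frac12\,\partial_\mu\lambda\int U\,dy ,
\end{equation}
where all derivatives act on $x$. No field equation has been used.

Now let $f$ be the solution of (\ref{norm}) and (\ref{nonres}). Suppose that, for some $n\geq1$,
\begin{equation}\label{hyp}
\cG_{\mu\nu}=\eps^nT_{\mu\nu}+O(\eps^{n+1}),\qquad\cC=\eps^nc+O(\eps^{n+1}).
\end{equation}
We claim that \emph{$\nabla^\nu T_{\mu\nu}$, computed with $g_0$, is the gradient of a function on $M$.}

Since $n\geq1$, equations (\ref{leading}) hold. So $\theta=O(\eps)$, $f_0=O(r^4)$ and $\partial_\mu\lambda=O(\eps^2)$. We divide (\ref{noether}) by $(2\pi\eps/3)^{d/2}$. Its last term is then $O(\eps^{n+2})$. In the first term we put $y=\exp_xw$ and count $w$ as $O(\eps^{1/2})$. The three factors are
\begin{align*}
\Phi^3N\,dy&=e^{-3w^2/2\eps}\big(1+O(\eps)\big)\,d^dw,\\
\partial_\mu\log\Phi&=\frac{w_\mu}{\eps}+O(\eps),\\
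e^\rho-1&=\frac1{24}\Big(\cG_{\nu\tau}w^\nu w^\tau+\frac12\nabla_\beta\cG_{\nu\tau}\,w^\beta w^\nu w^\tau\Big)+O(\eps^{n+2}).
\end{align*}
The second line uses $\partial_\mu\sigma=-w_\mu$. The third is (\ref{GC}) expanded about $x$, with $m=\exp_x(w/2)$.

The product of the leading terms is odd in $w$ and integrates to zero. At order $\eps^{n+1}$ only the term with $\nabla\cG$ contributes. The Gaussian moment that we need is
\begin{equation*}
\langle w_\mu w^\beta w^\nu w^\tau\rangle=\frac{\eps^2}{9}\big(\delta_\mu^\beta g^{\nu\tau}+\delta_\mu^\nu g^{\beta\tau}+\delta_\mu^\tau g^{\beta\nu}\big).
\end{equation*}
Let $J_{n+1}$ be the coefficient of $\eps^{n+1}$ in $(2\pi\eps/3)^{-d/2}J$. Then
\begin{equation}\label{div}
2\nabla^\nu T_{\mu\nu}+\partial_\mu\tr T=-432\,\partial_\mu J_{n+1},
\end{equation}
which proves the claim.

\subsubsection{Solutions to all orders}

Let $(g_0,\Lambda_0)$ solve (\ref{leading}), with $g_0$ globally hyperbolic and with a noncompact Cauchy surface. The pair $(g_0,\Lambda_0)$ satisfies (\ref{hyp}) for $n=1$. Assume that we have reached (\ref{hyp}) for some $n$, and replace
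\begin{equation*}
g\to g+\eps^nh,\qquad\Lambda\to\Lambda+\eps^n\ell .
\end{equation*}
The lower orders are unchanged. At order $\eps^n$ only the leading terms of (\ref{G}) and (\ref{C}) vary, and $\theta$ changes by $-\frac12\eps^n\tr h$. The errors at this order cancel if and only if
\begin{equation}\label{step}
\tr h=2c,\qquad E(h)=\ell\,g_0-T',\qquad T'_{\mu\nu}\equiv T_{\mu\nu}+\nabla_\mu\nabla_\nu c .
\end{equation}
Here $E$, the traces and the derivatives refer to $g_0$.

On an Einstein background, $\nabla^\nu\nabla_\mu\nabla_\nu c=\partial_\mu(\Box c+\Lambda_0c)$. Together with (\ref{div}), this gives $\nabla^\nu T'_{\mu\nu}=\partial_\mu b$ for a smooth function $b$ on $M$. For the source $S=\ell g_0-T'$, the left side of (\ref{bianchi}) is
\begin{equation*}
\partial_\mu\Big[\Big(1-\frac d2\Big)\ell-b+\frac12\tr T'\Big].
\end{equation*}
It vanishes if we choose $\ell=(\tr T'-2b)/(d-2)$. By the theorem quoted in section \ref{EG}, there is then a smooth $h$ with $E(h)=S$ and $\tr h=2c$. We have reached (\ref{hyp}) for $n+1$, and induction gives a solution of (\ref{reduced}) to all orders.

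The argument works for any choice made at the earlier steps. Two solutions of (\ref{step}) differ by a pair $(h,\ell)$ with
\begin{equation}\label{free}
E(h)=\ell\,g_0,\qquad\tr h=0,
\end{equation}
and these are exactly the linearization of (\ref{einstein}).

\subsubsection{Four dimensions}

For $d=4$ the first correction does not change Einstein's equations. To see this, evaluate $\cC_1$ and $\cG_1$ on a solution of (\ref{leading}). The scalar $\cC_1$ has dimension two, so it is a combination of $R$ and $\Lambda_0$, and is constant. Equation (\ref{C}) then gives $\nabla_\mu\nabla_\nu\theta=O(\eps^2)$.

The tensor $\cG_1$ has dimension four. Any contraction of $\nabla\nabla R_{\mu\nu\rho\tau}$ to two indices vanishes, because the Ricci tensor is parallel and the Riemann tensor is divergence free. By the algebraic Bianchi identity, each remaining term is proportional either to $g_{\mu\nu}$ or to $R_{\mu\beta\rho\tau}R_\nu{}^{\beta\rho\tau}$. On a four-dimensional Einstein space, Lanczos' identity \cite{Lan} gives
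\begin{equation*}
R_{\mu\beta\rho\tau}R_\nu{}^{\beta\rho\tau}=\frac14\,g_{\mu\nu}R_{\gamma\beta\rho\tau}R^{\gamma\beta\rho\tau}.
\end{equation*}
So $\cG_1$ is pure trace, and (\ref{G}) becomes
\begin{equation}\label{four}
R_{\mu\nu}[g]=(\Lambda_0+\eps\chi)\,g_{\mu\nu}+O(\eps^2)
\end{equation}
for some function $\chi$. The contracted Bianchi identity makes $\chi$ constant.

\medskip
We collect what has been proved about the short-ranged solutions of (\ref{eom}) and (\ref{con}), for $d\geq3$.
\begin{enumerate}
\item[(i)] \emph{Every solution, in any signature, is determined by its metric (\ref{metric}). The leading term of this metric solves the nonlinear Einstein equations (\ref{einstein}).}
\item[(ii)] \emph{Every smooth globally hyperbolic solution of (\ref{einstein}) with a noncompact Cauchy surface is the leading metric of a solution to all orders in $1/\alpha^2$.}
\item[(iii)] \emph{On such a background, the freedom at each higher order is exactly a solution of the linearized Einstein equations (\ref{free}).}
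\item[(iv)] \emph{For $d=4$, the metric of every solution is Einstein up to terms of order $\alpha^{-4}$.}
\end{enumerate}
Any point of a Lorentzian manifold has a globally hyperbolic neighbourhood with a noncompact Cauchy surface. Locally, therefore, (ii) covers all vacuum solutions of general relativity.

\subsection{Exact plane waves}
\label{plane}

Consider the vacuum plane waves
\begin{equation*}
ds^2=2\,dx^+dx^-+K_{ij}(x^+)x^ix^j(dx^+)^2+dx^idx^i,\qquad\tr K=0,
\end{equation*}
with an arbitrary smooth profile $K$. They have $\theta=0$. We show that $\Phi=e^{-\alpha^2\sigma+f_0}$ and $\lambda=0$, with $f_0$ given by (\ref{dyadic}), solve the model with no corrections.

Along a geodesic, $x^+$ is affine and the transverse motion is that of an oscillator. Hence
\begin{equation*}
\sigma=(x^+-y^+)(x^--y^-)+\sigma_\perp ,
\end{equation*}
where $\sigma_\perp$ is a quadratic form in $(x^i,y^i)$ with coefficients that depend on $x^+$ and $y^+$. It equals $\frac12(x^i-y^i)^2$ when $x^+=y^+$. It follows that $D$, and so $f_0$, depend only on $x^+$ and $y^+$.

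In $\Phi^2*\Phi^2$, the variable $z^-$ appears only through the term $4z^-(z^+-m^+)$ of the phase. A shift of $z^-$ removes all other dependence of the phase on $z^+$. The amplitude does not depend on $z^-$, so the operator $\partial_+\partial_-$ in (\ref{laplace}) annihilates it, and the two null integrations just set $z^+=m^+$. The transverse integral that remains is Gaussian with constant amplitude. Thus the expansion stops at its first term, and $\rho=Lf_0+D=0$.

The same argument, with $f_0=0$ at $x^+=y^+$, gives $\int\Phi^p\,dy=(2\pi\eps/p)^{d/2}$. Differentiating at $p=3$ yields (\ref{con}). Since $f_0=O(r^4)$, the metric (\ref{metric}) is exactly the plane wave we started from.

\subsection{Physical interpretation of the bilocal model}
\label{phys}

The field equation compares a pair of points with the two halves of the geodesic that joins them. By (\ref{L}), a deformation of degree $j$ is multiplied by $2^{2-j}$ in this comparison. Only the quadratic deformations are left undetermined, and they are changes of the metric. This is why the model selects spin two, while the scalar and the higher spins of the tower follow the metric. The vacuum (\ref{vac}) breaks $SL(d)$ to the Lorentz group, so the graviton can be viewed as a Goldstone mode, as in \cite{BO}.

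Formula (\ref{dyadic}) shows how Einstein's equations enter. For a general metric, its $n$th term tends to the average of $\frac1{24}(R_{\mu\nu}-\Lambda_0g_{\mu\nu})\dot\gamma^\mu\dot\gamma^\nu$ along the geodesic $\gamma(s)$, $0\leq s\leq1$. Every scale of subdivision then contributes the same amount. The sum converges for all nearby pairs only if the metric is Einstein. This is the counterpart of the logarithmic divergence of the sigma model \cite{Fri}.

The constraint is what makes the theory pure gravity. If we drop it and set $\lambda=0$, the derivation of (\ref{G}) gives $R_{\mu\nu}=\nabla_\mu\nabla_\nu\theta$ at leading order. This is the metric equation of string theory with dilaton $-\theta/2$ \cite{CFMP}.

\section{Conclusion}
\label{concl}

We have shown that a bilocal scalar with the action (\ref{action}) has nonlinear general relativity as its long-distance limit. The correspondence of \cite{DDW1,DDW2} was restricted to waves on flat space, in a fixed gauge and through second order. The one obtained here holds in both directions, for strong fields and for any cosmological constant, and it extends to all orders in the range of the non-locality.

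The result has limits. Our model is not of the form ``oscillator plus potential'' proposed in \cite{DDW1}, and we make no claim about whether a model of that form can do the same. Apart from subsections \ref{massless} and \ref{plane}, our solutions are formal series in $1/\alpha^2$, and we have not proved that they converge or that they approximate solutions at finite $\alpha$. The expansion says nothing about fields outside the class (\ref{class}), such as modes with wavelengths of order $1/\alpha$, so stability at that scale is open. For compact Cauchy surfaces with Killing vectors, (\ref{step}) may have global obstructions, which we have not examined.

Two extensions seem within reach. The recursion of section \ref{GB} determines the term of order $\alpha^{-4}$ in (\ref{four}), and computing it would give the first possible departure from general relativity in four dimensions. One could also let the kernel be complex or matrix valued, and ask whether its phase describes gauge fields coupled to the same metric.

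\end{document}
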